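\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\WK}{WK}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KM}{\mathrm{K}^M_*}
\newcommand{\Kt}{\mathrm{K}_2}
\newcommand{\pp}{\mathfrak{p}}

\begin{document}

\title{The Milnor K-Ring Does Not Determine a Global Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a global field and let $\KM(K)$ be its Milnor K-ring. We show that this
graded ring does not determine $K$, in contrast with the known reconstruction
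theorems for function fields of higher dimension. The fields $\Q(\sqrt{-11})$ and
$\Q(\sqrt{-19})$ have isomorphic Milnor K-rings, and in every positive
characteristic there are arbitrarily large families of global fields with the same
property. These examples come from a local-global principle for isomorphisms of
Milnor K-rings, which we also use to classify the rings for two classes of global
fields.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Let $K$ be a field. Its \emph{Milnor K-ring} $\KM(K)$ is the quotient of the tensor
algebra of $K^\times$ by the ideal generated by the elements $x\otimes(1-x)$. An
isomorphism of graded rings $\KM(K)\to\KM(L)$ is therefore the same thing as an
isomorphism $K^\times\to L^\times$ that identifies the relations among the symbols
$\{x,y\}$ in $\Kt(K)$ with those in $\Kt(L)$.

This paper is about the question of whether $\KM(K)$ determines $K$, for which we
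refer to \cite{CP}. As elsewhere in birational anabelian geometry, the main case is
that of finitely generated fields. The answer is positive for function fields of
dimension at least $2$ over algebraically closed or finite fields, by work of
Bogomolov and Tschinkel \cite{BoT} and of Cadoret and Pirutka \cite{CP}. Topaz
\cite{Topaz} has obtained a similar result, up to inseparable extensions, for all
fields of large enough transcendence degree. These proofs detect algebraic
dependence by means of symbols. They do not apply to global fields, whose $\Kt$ is a
torsion group, and to our knowledge the question has remained open in this case.

It is known that the quotients $\KM(K)/n$ retain little information about a global
field. For $n=2$ this is the theory of Witt equivalence of Perlis, Szymiczek, Conner
and Litherland \cite{PSCL}, which was extended to higher power residue symbols by
Czoga{\l}a and S{\l}adek \cite{CS}; see also Koymans and Pagano \cite{KP} for two-step
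nilpotent Galois groups. The integral ring is a much finer object. It involves the
full multiplicative group of every residue field, as well as a finite group that no
Hilbert symbol detects, and a single map $K^\times\to L^\times$ has to respect all of
this at once. We show that the answer is nonetheless negative.

\subsection{Main results}
Our first result answers the question for finitely generated fields, in every
characteristic.

\begin{thm}\label{thm:Main}
The graded rings $\KM(\Q(\sqrt{-11}))$ and $\KM(\Q(\sqrt{-19}))$ are isomorphic. For
every prime $p$ and every $r\geq 1$ there are $r$ pairwise non-isomorphic global
fields of characteristic $p$ whose Milnor K-rings are all isomorphic.
\end{thm}

We deduce this from two classification theorems. The \emph{wild kernel} $\WK(K)$ of a
global field $K$ is the finite subgroup of $\Kt(K)$ on which all Hilbert symbols
vanish. Let $w_2(K)$ be the largest integer $N$, invertible in $K$, such that the
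absolute Galois group of $K$ acts trivially on $\mu_N^{\otimes 2}$. It equals $24$ for
an imaginary quadratic field and $q^2-1$ for a function field with constant field
$\F_q$. We shall work under the condition
\begin{equation}\label{H}\tag{H}
\gcd\bigl(\#\WK(K),\,w_2(K)\bigr)=1.
\end{equation}

\begin{thm}\label{thm:FF}
Let $K$ and $L$ be global function fields satisfying \eqref{H}. Then
$\KM(K)\cong\KM(L)$ if and only if $K$ and $L$ have isomorphic constant fields and
$\WK(K)\cong\WK(L)$.
\end{thm}

\begin{thm}\label{thm:NF}
Let $K$ and $L$ be totally imaginary number fields satisfying \eqref{H}. Assume that
in both fields $2$ is inert, and that no place above an odd prime $\ell$ has
ramification index divisible by $\ell$ or by $\ell-1$. Then $\KM(K)\cong\KM(L)$ if and
only if $[K:\Q]=[L:\Q]$ and $\WK(K)\cong\WK(L)$.
\end{thm}

We do not classify the rings when \eqref{H} fails. This condition is not needed if
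one divides by the wild kernel, and we then obtain an infinite family.

\begin{thm}\label{thm:Reduced}
Let $K$ range over the fields $\Q(\sqrt{-p})$, where $p>3$ is a prime congruent to $3$
modulo $8$. The quotients of $\KM(K)$ by the ideal generated by $\WK(K)$ are all
isomorphic as graded rings.
\end{thm}

\subsection{Structure of the paper}
In Section \ref{sec:Prelim} we collect the facts we need about $\Kt$ and Kummer
extensions, and we define \emph{$\ell$-equivalences}, which are the $\ell$-adic
analogues of isomorphisms of Milnor K-rings. Sections \ref{sec:NoRoots} and
\ref{sec:Roots} construct $\ell$-equivalences from finite data, according to whether
the $\ell$-th roots of unity lie outside or inside the field. There we match places
one at a time, a method that goes back to \cite{PSCL} and is also used in
\cite{CS,KP}. The matchings obtained for different primes $\ell$ are unrelated. In
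Section \ref{sec:Adelic} we show that one can still pass from $\ell$-equivalences
for all $\ell$ to an isomorphism over $\Z$ (Theorem \ref{thm:LocalGlobal}). The
theorems above are proved in Section \ref{sec:Proofs}.

\section{Preliminaries}\label{sec:Prelim}

\subsection{Notation and definitions}
The letters $K$ and $L$ denote global fields, and $G_K$ is the absolute Galois group
of $K$. For a finite place $v$ we write $k_v$ for the residue field and $q_v$ for its
order. For a finite set of places $S$ we write $\OO_S$ for the ring of $S$-integers.

A subgroup of $K^\times$, or a submodule of $K^\times\otimes\Z_\ell$, is
\emph{saturated} if the quotient by it is torsion-free. A finitely generated
saturated subgroup or submodule has a free complement, because $K^\times$ is the
product of a finite group and a free abelian group. For $X\subseteq K^\times$ we put
$X_\ell:=X\otimes\Z_\ell$.

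\subsection{The wild kernel}
We shall use the following classical results.

\begin{thm}\label{thm:Facts}
Let $K$ be a global field.
\begin{enumerate}[(i)]
\item The group $\WK(K)$ is finite \cite{BT,Garland}, and the Hilbert symbols give an
exact sequence (Moore's theorem, see \cite{CW})
\[
0\to\WK(K)\to\Kt(K)\to\bigoplus_{v\text{ not complex}}\mu(K_v)\to\mu(K)\to0.
\]
\item If $\ell\neq\operatorname{char}K$ is an odd prime, the $\ell$-part of $\WK(K)$
is contained in $\ell^k\Kt(K)$ for every $k$.
\item If $K$ is a number field with $r_2$ complex places, the kernel of
$x\mapsto\{-1,x\}$ on $K^\times/K^{\times2}$ has dimension $r_2+1$. If $S$ is the set
of places above $2$ and $\infty$, then $\Pic(\OO_S)/2$ embeds in $\Kt(\OO_S)/2$,
where $\Kt(\OO_S)$ is the kernel of the tame symbols outside $S$
\cite[\S6]{Tate76}.
\item If $K$ is the function field of a curve over its constant field $\F_q$, with
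Jacobian $J$ and Frobenius endomorphism $\phi$, then $\WK(K)$ is isomorphic to the
kernel of $1-q\phi$ on $J(\overline{\F}_q)$ \cite{Tate70}.
\end{enumerate}
\end{thm}

Part (ii) is a consequence of Tate's isomorphism
$\Kt(K)/\ell^k\cong H^2(K,\mu_{\ell^k}^{\otimes2})$ \cite{Tate76}. Indeed, the wild
kernel maps to classes that are locally trivial everywhere. These vanish by
Poitou--Tate duality, since the dual module is split by a cyclic extension.

\subsection{Symbols at a fixed prime}
Fix a prime $\ell$. We put $E=E_K:=K^\times\otimes\Z_\ell$, and we denote by $T=T_K$
and $W=W_K$ the $\ell$-parts of $\Kt(K)$ and $\WK(K)$. The symbol extends to a
$\Z_\ell$-bilinear map $E\times E\to T$.

\begin{defi}
An \emph{$\ell$-equivalence} from $K$ to $L$ is a $\Z_\ell$-linear isomorphism
$\psi:E_K\to E_L$ such that $\{x,y\}\mapsto\{\psi x,\psi y\}$ defines an isomorphism
$T_K\to T_L$.
\end{defi}

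If $\ell=\operatorname{char}K$, then $T=0$ by Theorem \ref{thm:Facts}(i) and (iv). From
now until the end of Section \ref{sec:Roots} we assume
$\ell\neq\operatorname{char}K$.

Let $\mu$ and $\mu_v$ be the $\ell$-parts of $\mu(K)$ and $\mu(K_v)$, and let
$m:=\#\mu$. We write these groups, and also $E$, additively. A non-complex place $v$
is \emph{visible} if $\mu_v\neq0$, and \emph{tame} if it is finite and does not lie
above $\ell$. For tame $v$ we have $\mu_v=k_v^\times\otimes\Z_\ell$. We say that
$x\in E$ is a \emph{unit at $v$} if $v(x)=0$, and we then write $f_v(x)\in\mu_v$ for
its reduction.

For tame $v$, let $h_v:T\to\mu_v$ be the tame symbol, normalised so that
$h_v\{x,y\}=v(x)f_v(y)$ when $y$ is a unit at $v$. At the other non-complex places,
let $h_v$ be the Hilbert symbol of order $\#\mu_v$, with the matching sign
convention. Moore's sequence becomes
\begin{equation}\label{eq:Moore}
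0\to W\to T\xrightarrow{(h_v)}\bigoplus_v\mu_v\xrightarrow{\sum r_v}\mu\to0,
\end{equation}
where $r_vh_v$ is the Hilbert symbol of order $m$. For tame $v$ the map $r_v$ is
multiplication by $(q_v-1)/m$.

The symbol $h_v$ is induced by a pairing on the finite group
$P_v:=K_v^\times/K_v^{\times\#\mu_v}$. A \emph{local isomorphism} from a place $v$ of
$K$ to a place $w$ of $L$ is a pair of isomorphisms $j_v:\mu_v\to\mu_w$ and
$\lambda_v:P_v\to P_w$ compatible with the pairings.

\begin{rem}\label{rem:Tame}
For tame $v$, the group $P_v$ is the direct sum of $\mu_v$ and of the cyclic group
generated by any element $\pi$ of valuation $1$, and $h_v\{\pi,\pi\}=f_v(-1)$. Hence,
if $v$ and $w$ are tame, every isomorphism $\mu_v\to\mu_w$ extends to a local
isomorphism that sends $\pi$ to a prescribed element of valuation $1$.
\end{rem}

\begin{rem}\label{rem:Reduced}
In Sections \ref{sec:NoRoots}--\ref{sec:Adelic} all fields are assumed to satisfy
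\eqref{H}. This says that $W=0$ whenever $\ell\mid w_2(K)$. If we replace $\Kt(K)$ by
$\Kt(K)/\WK(K)$ throughout, then \eqref{eq:Moore} holds with $W=0$ for every $\ell$.
The results of those sections then hold, with the same proofs, for all global fields.
We call this the \emph{reduced setting}.
\end{rem}

\subsection{Kummer extensions}
Let $\chi:G_K\to\Z_\ell^\times$ be the cyclotomic character and let
$K_\infty:=K(\mu_{\ell^\infty})$. The elements $\chi(\sigma)-1$ generate the ideal
$m\Z_\ell$. For a submodule $X\subseteq E$, adjoining $X^{1/\ell^n}$ means adjoining
the $\ell^n$-th roots of the image of $X$ in $K^\times/K^{\times\ell^n}$.

\begin{lem}\label{lem:Sah}
The kernel of $K^\times/K^{\times\ell^n}\to K_\infty^\times/K_\infty^{\times\ell^n}$ is
killed by $m$. If $X\subseteq E$ is finitely generated and saturated, the subgroup
$V=\gal(K_\infty(X^{1/\ell^\infty})\mid K_\infty)$ of $\Hom(X,\Z_\ell(1))$ contains
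$m\Hom(X,\Z_\ell(1))$.
\end{lem}
\begin{proof}
The kernel is $H^1(\gal(K_\infty\mid K),\mu_{\ell^n})$. The Galois group is abelian,
so by Sah's lemma \cite[Proposition 2.7(b)]{Sah} this cohomology group is killed by
every $\chi(\sigma)-1$. In particular, if $x\in X$ is annihilated by $V$ modulo
$\ell^n$, then $mx\in\ell^nE\cap X=\ell^nX$. The second statement follows by duality.
\end{proof}

\section{The $\ell$-adic problem without roots of unity}\label{sec:NoRoots}

In this section $m=1$, so $\ell$ is odd. Let $\ell^{n_0(K)}$ be the number of
$\ell$-power roots of unity in $K(\mu_\ell)$. Every visible place satisfies
$\#\mu_v\geq\ell^{n_0(K)}$. For a set of places $S$ we put
\[
T_S:=\{t\in T\mid h_v(t)=0\text{ for all }v\notin S\}.
\]
By \eqref{eq:Moore}, this is an extension of $\bigoplus_{v\in S}\mu_v$ by $W$. If
$\#\mu_v=\ell^n$, the extension $T_{\{v\}}$ is described by the homomorphism
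\[
e_v:\mu_v\to W/\ell^nW,\qquad h_v(t)\mapsto\ell^nt\quad(t\in T_{\{v\}}).
\]

\subsection{Distribution of the local data}
We first show that $e_v$ is governed by a Frobenius element.

\begin{lem}\label{lem:ClassField}
Let $n\geq n_0(K)$, let $\zeta$ be a root of unity of order $\ell^n$, and let
$F=K(\zeta)$. There is an abelian extension $M$ of $F$, Galois over $K$, with an
isomorphism $\gal(M\mid F)\cong W/\ell^nW$, such that:
\begin{enumerate}[(a)]
\item $\gal(F\mid K)$ acts on $\gal(M\mid F)$ through $\chi^{-1}$;
\item if $v$ is tame, $\#\mu_v=\ell^n$ and $\pp$ is a place of $F$ above $v$, then the
Frobenius element at $\pp$ is $e_v(\zeta\bmod\pp)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\pp$ be any tame place of $F$, and let $v$ be the place of $K$ below it. Choose
$t_\pp\in T_{\{v\}}$ with $h_v(t_\pp)=N_{k_\pp/k_v}(\zeta)$. Then $\ell^nt_\pp$ lies in
$W$, and its class $\varepsilon(\pp)\in W/\ell^nW$ does not depend on the choice. We
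extend $\varepsilon$ linearly to divisors. By construction
$\varepsilon(\sigma\pp)=\chi(\sigma)^{-1}\varepsilon(\pp)$ for $\sigma\in\gal(F\mid K)$.

Let $a\in F^\times$ be a unit and an $\ell^n$-th power at each place above $\ell$, and
let $\xi\in T$ be the transfer of $\{a,\zeta\}\in\Kt(F)$. Then $\ell^n\xi=0$. The
transfer is compatible with completions and with tame symbols, so $h_v(\xi)=0$ for
$v\mid\ell$, and $h_v(\xi)=\sum_{\pp\mid v}\operatorname{ord}_\pp(a)h_v(t_\pp)$ for
tame $v$. Hence $\xi-\sum_\pp\operatorname{ord}_\pp(a)t_\pp$ lies in $W$. Multiplying
by $\ell^n$ we get $\varepsilon(\operatorname{div}a)=0$. By class field theory,
$\varepsilon$ is the Artin map of an abelian extension $M$ of $F$, which satisfies (a)
and (b).

It remains to prove that $\varepsilon$ is surjective. Otherwise there is a character
$\theta:W\to\Q/\Z$ of order $\ell$ that vanishes on its image. For each visible $v$
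choose $t_v\in T_{\{v\}}$ above a generator of $\mu_v$. The group $T$ is generated by
$W$ and the $t_v$, and the only further relations are those that give the elements
$\#\mu_v\cdot t_v$ of $W$. If $v$ is tame and $\#\mu_v\geq\ell^n$, then $v$ splits in
$F$, and $\#\mu_v\cdot t_v$ is a unit multiple of $\varepsilon(\pp)$ modulo $\ell^nW$
for $\pp\mid v$. We may therefore set $\theta(t_v)=0$. For the remaining places
$\#\mu_v$ is bounded. Thus $\theta$ extends to a character of $T$ of finite order,
which contradicts Theorem \ref{thm:Facts}(ii).
\end{proof}

\begin{prop}\label{prop:Chebotarev}
Let $X\subseteq E$ be finitely generated and saturated, and let $n\geq n_0(K)$. Let
$f\in\Hom(X,\Z/\ell^n\Z)$ and $e\in W/\ell^nW$. There are infinitely many tame places
$v$ such that $X$ consists of units at $v$, $\#\mu_v=\ell^n$, and some generator
$\zeta_v$ of $\mu_v$ satisfies
\[
f_v(x)=f(x)\zeta_v\quad(x\in X),\qquad e_v(\zeta_v)=e.
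\]
\end{prop}
\begin{proof}
With the notation of Lemma \ref{lem:ClassField}, consider the three abelian
$\ell$-extensions $K(\mu_{\ell^{2n}})$, $F(X^{1/\ell^n})$ and $M$ of $F$. Their Galois
groups are
\[
(1+\ell^n\Z_\ell)/(1+\ell^{2n}\Z_\ell),\qquad \Hom(X,\mu_{\ell^n}),\qquad W/\ell^nW,
\]
where for the second one we use Lemma \ref{lem:Sah}. An element
$\delta\in\gal(F\mid K)$ acts on them by the scalars $1$, $\chi(\delta)$ and
$\chi(\delta)^{-1}$. We choose $\delta$ with $\chi(\delta)\not\equiv1\pmod\ell$. If
$W\neq0$, by \eqref{H} we can even assume $\chi(\delta)^2\not\equiv1\pmod\ell$. The
scalars attached to the non-zero groups are then distinct modulo $\ell$, so the
Galois group of the compositum is the full product.

Apply the Chebotarev theorem to the element $(1+\ell^n,\ x\mapsto\zeta^{f(x)},\ e)$.
The resulting places satisfy $q_v\equiv1+\ell^n\pmod{\ell^{2n}}$. Hence
$\#\mu_v=\ell^n$, and the $\ell^n$-th power residue symbol
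$\frac{q_v-1}{\ell^n}f_v$ is equal to $f_v$. We take for $\zeta_v$ the reduction of
$\zeta$.
\end{proof}

\begin{lem}\label{lem:Approx}
Let $S$ be a finite set of visible places, and let $R_S\subseteq E$ be the module of
elements that are units at all visible places outside $S$. Then $R_S$ is saturated, it
has infinite rank, and it surjects onto $\prod_{v\in S}P_v$.
\end{lem}
\begin{proof}
The first claim is clear, and the second holds because infinitely many places are
not visible. Let $U$ be the group of id\`eles that are $\#\mu_v$-th powers at each
$v\in S$ and units at all other visible places. In the class field of $U$, every
place that is not visible splits completely. This applies to all places that do not
split completely in $K(\mu_\ell)$. A finite group is generated by the complement of
any proper subgroup, so by the Chebotarev theorem the class field is $K$. Thus
$K^\times U$ is the whole id\`ele group, which gives the third claim.
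\end{proof}

\subsection{Extending partial equivalences}

\begin{defi}
A \emph{frame} of $K$ is a pair $(X,S)$ as follows: $X\subseteq E$ is a finitely
generated saturated submodule, $S$ is a finite set of visible places containing all
visible places above $\ell$, and $X\subseteq R_S$. Symbols of elements of $X$ then lie
in $T_S$.

A \emph{partial equivalence} from $(X,S)$ to a frame $(Y,S')$ of $L$ consists of
\begin{itemize}
\item a bijection $v\mapsto v'$ from $S$ to $S'$, with local isomorphisms
$(j_v,\lambda_v)$;
\item an isomorphism $\alpha:X\to Y$ compatible with the maps $\lambda_v$;
\item an isomorphism $\tau:T_S\to T_{S'}$ such that $h_{v'}\tau=j_vh_v$ for $v\in S$ and
$\tau\{x_1,x_2\}=\{\alpha x_1,\alpha x_2\}$ for $x_1,x_2\in X$.
\end{itemize}
Notice that $\tau(W_K)=W_L$.
\end{defi}

\begin{prop}\label{prop:ExtendI}
Assume that $m=1$ for both $K$ and $L$, and that $n_0(K)=n_0(L)$. For every partial
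equivalence, the map $\alpha$ extends to an $\ell$-equivalence from $K$ to $L$.
\end{prop}
\begin{proof}
We show that a partial equivalence can be enlarged in two ways. By symmetry, the
same can be done starting from $L$.

\emph{Adding a place.} Let $v\notin S$ be visible, let $\#\mu_v=\ell^n$, and choose
$t\in T_{\{v\}}$ above a generator of $\mu_v$. By Proposition \ref{prop:Chebotarev}
there are a tame place $w\notin S'$ and an isomorphism $j:\mu_v\to\mu_w$ such that
$f_w\alpha=jf_v$ on $X$ and $e_wj=\tau e_v$. We extend $j$ to a local isomorphism by
Remark \ref{rem:Tame}. Choose $t'\in T_{\{w\}}$ above $jh_v(t)$. After changing $t'$ by
an element of $W_L$ we have $\ell^nt'=\tau(\ell^nt)$. Then $t\mapsto t'$ extends $\tau$
to an isomorphism $T_{S\cup\{v\}}\to T_{S'\cup\{w\}}$.

\emph{Adding an element.} Let $x\in E_K$ be such that $X\oplus\Z_\ell x$ is saturated.
By adding places we may assume $x\in R_S$. Let $x_1,\dots,x_r$ be a basis of $X$ and
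put $y_i=\alpha x_i$. Fix $n\geq n_0(L)$ with $\ell^nW_L=0$. By Proposition
\ref{prop:Chebotarev} we can choose distinct places $w=w_{i,\omega}\notin S'$ of $L$,
for $1\leq i\leq r$ and $\omega\in W_L$, such that $\mu_w$ has a generator $\zeta_w$ of
order $\ell^n$ with
\[
f_w(y_k)=\delta_{ik}\zeta_w,\qquad e_w(\zeta_w)=\omega.
\]
We add all these places to $S'$, and enlarge $S$ accordingly.

By Lemma \ref{lem:Approx} there is $y\in R_{S'}$ whose class in $P_{v'}$ is
$\lambda_v(x)$ for every $v\in S$. The elements $\tau\{x,x_i\}$ and $\{y,y_i\}$ then
have the same local symbols at all places, so
\[
\omega_i:=\tau\{x,x_i\}-\{y,y_i\}\in W_L.
\]
Let $w_i=w_{i,\omega_i}$. Again by Lemma \ref{lem:Approx}, there is $z_i\in R_{S'}$ that
has the class of a uniformiser in $P_{w_i}$ and trivial class at the other places of
$S'$. The symbol $\{z_i,y_k\}$ lies in $T_{\{w_i\}}$ above $\delta_{ik}\zeta_{w_i}$, and
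therefore
\[
\{\ell^nz_i,y_k\}=\delta_{ik}\omega_i.
\]
Moreover $\ell^nz_i$ has trivial class at every place of $S'$. Replacing $y$ by
$y+\sum_i\ell^nz_i$ we obtain $\{y,y_i\}=\tau\{x,x_i\}$ for all $i$, without changing
the local classes of $y$.

We may still change $y$ by any element of the kernel of
\[
R_{S'}\to\prod_{w\in S'}P_w\times\Hom(Y,T_{S'}).
\]
This kernel has finite index in $R_{S'}$, so by Lemma \ref{lem:Approx} its image in
$E_L/\ell E_L$ is infinite. We can thus arrange that $y\notin Y+\ell E_L$, which means
that $Y\oplus\Z_\ell y$ is saturated. Since $\ell$ is odd, $\{x,x\}$ and $\{y,y\}$
vanish. Setting $\alpha x=y$ gives a larger partial equivalence.

There are countably many places, and $E_K$ and $E_L$ are countably generated.
Alternating the two steps in both directions, we exhaust the visible places and the
modules $E_K$ and $E_L$. The union of the maps $\alpha$ is an $\ell$-equivalence.
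\end{proof}

\section{The $\ell$-adic problem with roots of unity}\label{sec:Roots}

In this section $m>1$. Then $\ell\mid w_2(K)$, so $W=0$. On the other hand, every
non-complex place is now visible and we have to respect the reciprocity law.

\subsection{Class fields and Kummer extensions}

\begin{defi}
A finite set $S$ of non-complex places is \emph{large} if:
\begin{itemize}
\item it contains the real places and the places above $\ell$;
\item $\Pic(\OO_S)$ is finite of order prime to $\ell$;
\item the decomposition groups of the places $u\in S$ with $\mu_u=\mu$ generate
$\gal(K_\infty\mid K)$ topologically.
\end{itemize}
\end{defi}

Large sets exist by the Chebotarev theorem, because the pro-$\ell$ group
$\gal(K_\infty\mid K)$ is generated by finitely many elements $\sigma$ with
$\chi(\sigma)\not\equiv1\pmod{\ell m}$. A large set stays large when we add places to
it. For large $S$ we put
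\[
E_S:=\OO_S^\times\otimes\Z_\ell,\qquad
\Omega_S:=K_\infty(E_S^{1/\ell^\infty}),\qquad
C_S:=\operatorname{coker}\Bigl(E_S\to\prod_{u\in S}P_u\Bigr).
\]
By class field theory, $C_S$ is the Galois group of an abelian extension $M_S$ of $K$
that is unramified outside $S$. For every finite place $v\notin S$ there is
$\pi_v\in E_{S\cup\{v\}}$ with $v(\pi_v)=1$, and the Frobenius element at $v$ is the
class of $-\pi_v$ in $C_S$. The field $K(E_S^{1/m})$ is the largest abelian extension
of exponent $m$ unramified outside $S$. It is contained in $M_S$, and up to a
universal sign the restriction map is
\begin{equation}\label{eq:Restriction}
C_S\to\Hom(E_S,\mu),\qquad
(c_u)\mapsto\Bigl(x\mapsto\sum_{u\in S}r_uh_u\{c_u,x\}\Bigr).
\end{equation}

In the next lemma a homothety bounds the abelian part of a Kummer extension. The
same device is used for elliptic curves in \cite[\S5.2]{LT}.

\begin{lem}\label{lem:Intersection}
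If $S$ is large, then $M_S\cap\Omega_S=K(E_S^{1/m})$.
\end{lem}
\begin{proof}
It is enough to show that the abelian group $A=\gal(M_S\cap\Omega_S\mid K)$ is killed
by $m$. An element $\sigma\in G_K$ acts by conjugation on
$V=\gal(\Omega_S\mid K_\infty)$ as the homothety $\chi(\sigma)$. Hence the image of $V$
in $A$ is killed by all $\chi(\sigma)-1$, and so by $m$. The group $A$ is generated by
this image and by the decomposition groups of the places $u\in S$ with $\mu_u=\mu$.
The latter are quotients of the groups $P_u$, which are killed by $m$.
\end{proof}

\subsection{Extending partial equivalences}
Let $\sigma\in G_K$ satisfy $\chi(\sigma)\neq1$, and let $n$ be the $\ell$-adic
valuation of $\chi(\sigma)-1$. We have a homomorphism
\[
\kappa_\sigma:E\to\mu_{\ell^n},\qquad x\mapsto\sigma(x^{1/\ell^n})/x^{1/\ell^n}.
\]
On $\mu$ it is multiplication by the unit $(\chi(\sigma)-1)/\ell^n$. If $\sigma$ is a
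Frobenius element at a tame place $v$, then
$\kappa_\sigma=\frac{q_v-1}{\ell^n}f_v$ on the units at $v$. We record which of these
maps occur by means of the set
\[
\mathcal T_S:=\bigl\{(\chi(\sigma),\,E_S\cap\ker\kappa_\sigma)\bigm|
\sigma\in G_K,\ \chi(\sigma)\neq1\bigr\}.
\]
Recall that two homomorphisms to a finite cyclic group have the same kernel exactly
when they differ by an automorphism of that group.

\begin{defi}
Let $S$ and $S'$ be large sets for $K$ and $L$. A \emph{partial equivalence} from $S$
to $S'$ consists of a bijection $u\mapsto u'$, of local isomorphisms
$(j_u,\lambda_u)$, and of an isomorphism $\alpha:E_S\to E_{S'}$, such that:
\begin{itemize}
\item $\alpha$ is compatible with the maps $\lambda_u$;
\item $r_{u'}j_u=\alpha r_u$ for every $u\in S$, where we view $\mu$ inside $E_S$;
\item $\alpha$ carries $\mathcal T_S$ onto $\mathcal T_{S'}$.
\end{itemize}
\end{defi}

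\begin{prop}\label{prop:ExtendII}
For every partial equivalence between large sets, the map $\alpha$ extends to an
$\ell$-equivalence from $K$ to $L$.
\end{prop}
\begin{proof}
It suffices to show that any finite place $v\notin S$ can be added to $S$. Indeed,
doing this alternately for $K$ and $L$, we obtain an isomorphism $E_K\to E_L$ and a
bijection of the non-complex places that together respect all the maps $h_v$. Since
$W_K$ and $W_L$ vanish, this is an $\ell$-equivalence by \eqref{eq:Moore}.

Let $\sigma$ be a Frobenius element at $v$ and let $\#\mu_v=\ell^n$. By assumption
there are $\sigma'\in G_L$ with $\chi(\sigma')=q_v$ and an isomorphism $j$ between the
groups of $\ell^n$-th roots of unity such that
$\kappa_{\sigma'}\alpha=j\kappa_\sigma$ on $E_S$. Evaluating on $\mu$, we see that $j$
and $\alpha$ agree there.

Let $c\in C_S$ be the restriction of $\sigma$, and let $c'\in C_{S'}$ be its image under
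the isomorphism induced by the maps $\lambda_u$. Both $c$ and $\sigma$ restrict to
$g=\frac{\ell^n}{m}\kappa_\sigma\in\Hom(E_S,\mu)$. By \eqref{eq:Restriction}, the
restriction of $c'$ to $L(E_{S'}^{1/m})$ is $\alpha g\alpha^{-1}$. The restriction of
$\sigma'$ is $\frac{\ell^n}{m}\kappa_{\sigma'}=\alpha g\alpha^{-1}$ as well. By Lemma
\ref{lem:Intersection} and the Chebotarev theorem, there is a place $w\notin S'$ with
a Frobenius element that equals $c'$ on $M_{S'}$ and $\sigma'$ on
$L(\mu_{\ell^{2n}},E_{S'}^{1/\ell^n})$.

We have $q_w\equiv q_v\pmod{\ell^{2n}}$. Hence $j$ gives an isomorphism
$\mu_v\to\mu_w$ with $f_w\alpha=jf_v$ on $E_S$ and $r_wj=\alpha r_v$. The classes of
$\pi_v$ and $\pi_w$ are $-c$ and $-c'$. After changing $\pi_w$ by an element of $E_{S'}$,
its class in $P_{u'}$ is therefore $\lambda_u(\pi_v)$ for every $u\in S$. We set
$\alpha\pi_v=\pi_w$, and we use Remark \ref{rem:Tame} to extend $j$ to a local
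isomorphism that sends $\pi_v$ to $\pi_w$.

Finally, an inertia group at $v$ acts trivially on $\Omega_S$ and transitively on the
$\ell$-power roots of $\pi_v$ of each order. The maps $\kappa_\rho|_{E_{S\cup\{v\}}}$
with a given value of $\chi(\rho)$ are thus all the extensions of the maps
$\kappa_\rho|_{E_S}$ with that value. The same holds for $w$, so $\alpha$ carries
$\mathcal T_{S\cup\{v\}}$ onto $\mathcal T_{S'\cup\{w\}}$.
\end{proof}

\section{The adelic problem}\label{sec:Adelic}

We now let $\ell$ vary. In this section $K$ and $L$ are either two number fields or
two function fields with the same constant field.

\subsection{Two extension lemmas}

\begin{lem}\label{lem:Open}
Let $Z\subseteq K^\times$ be finitely generated and saturated, and let $\ell$ be a
prime. There is $N\geq1$ such that every automorphism $a$ of $Z_\ell$ with
$(a-1)Z_\ell\subseteq\ell^NZ_\ell$ extends to an $\ell$-equivalence from $K$ to itself.
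\end{lem}
\begin{proof}
If $\ell=\operatorname{char}K$, any linear extension of $a$ to an automorphism of $E$
will do. Otherwise we distinguish two cases.

Suppose $m=1$. Choose a frame $(Z_\ell,S)$, and choose $N$ such that $\ell^N$ kills
$T_S$ and the groups $P_v$ for $v\in S$. Then $a$, together with the identity on all
other data, is a partial equivalence, and we apply Proposition \ref{prop:ExtendI}.

Suppose $m>1$. Choose a large set $S$ with $Z_\ell\subseteq E_S$, and choose $N$ such
that $\ell^N$ kills $\mu$ and the groups $P_u$ for $u\in S$. Extend $a$ to $E_S$ by the
identity on a complement of $Z_\ell$. As $\ell^NE_S$ is torsion-free, $a$ fixes $\mu$,
and we can write $a-1=mb$ with $b:E_S/\mu\to E_S$. For $\sigma\in G_K$ with
$\chi(\sigma)\neq1$, the map $\kappa_\sigma b$ lifts to some
$\tilde b\in\Hom(E_S,\Z_\ell(1))$, because $E_S/\mu$ is free. By Lemma \ref{lem:Sah},
$m\tilde b$ is induced by an element $\rho\in G_{K_\infty}$. On $E_S$ we then have
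\[
\kappa_{\rho\sigma}=\kappa_\sigma+m\kappa_\sigma b=\kappa_\sigma a.
\]
The same argument applies to $a^{-1}$, so $a$ preserves $\mathcal T_S$. Hence $a$,
together with the identity on the local data, is a partial equivalence, and we apply
Proposition \ref{prop:ExtendII}.
\end{proof}

\begin{lem}\label{lem:Generic}
Let $X\subseteq K^\times$ and $Z\subseteq L^\times$ be finitely generated and saturated.
For all but finitely many primes $\ell$, every injective $\Z_\ell$-linear map
$X_\ell\to Z_\ell$ with saturated image extends to an $\ell$-equivalence.
\end{lem}
\begin{proof}
For all but finitely many $\ell$, the following hold for both fields: $m=1$, $W=0$,
no place above $\ell$ is visible, and the elements of $X$ and $Z$ are units at every
visible place. Moreover $n_0(K)=n_0(L)$: for number fields both are $1$ when $\ell$ is
large, and for function fields $n_0$ depends only on the constant field. For such
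$\ell$, a map $\alpha$ as in the statement is a partial equivalence from
$(X_\ell,\emptyset)$ to $(\alpha X_\ell,\emptyset)$. We conclude by Proposition
\ref{prop:ExtendI}.
\end{proof}

\subsection{A local-global principle}

\begin{thm}\label{thm:LocalGlobal}
Let $K$ and $L$ be two number fields, or two global function fields with the same
constant field, and assume that both satisfy \eqref{H}. Then $\KM(K)\cong\KM(L)$ if and
only if for every prime $\ell$ there is an $\ell$-equivalence from $K$ to $L$.
\end{thm}
\begin{proof}
The condition is clearly necessary. For the converse, call an isomorphism
$\alpha:X\to Y$ between finitely generated saturated subgroups of $K^\times$ and
$L^\times$ \emph{admissible} if, for every $\ell$, the induced map $X_\ell\to Y_\ell$
extends to an $\ell$-equivalence. Restricting the given $\ell$-equivalences to the
torsion subgroups, we obtain an admissible isomorphism $\mu(K)\to\mu(L)$.

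Let $\alpha:X\to Y$ be admissible, and let $X'=X\oplus\Z x$ be saturated. We claim that
$\alpha$ has an admissible extension to $X'$. Say that $y\in L^\times\otimes\Z_\ell$ is
an \emph{$\ell$-solution} if some $\ell$-equivalence extends $\alpha$ and sends $x$ to
$y$. Every $\ell$ admits an $\ell$-solution, and every $\ell$-solution is non-zero
modulo $Y_\ell+\ell(L^\times\otimes\Z_\ell)$.

Choose $y_0\in L^\times$ such that $Y\oplus\Z y_0$ is saturated. By Lemma
\ref{lem:Generic}, $y_0$ is an $\ell$-solution for all $\ell$ outside a finite set
$\Sigma_0$. Put $y_\ell=y_0$ for these primes, and choose any $\ell$-solution $y_\ell$
for $\ell\in\Sigma_0$. There is a finitely generated saturated subgroup
$Z=Y\oplus\Lambda$ of $L^\times$, with $\Lambda$ free of rank $s\geq2$, such that
$y_\ell\in Z_\ell$ for every $\ell$. Let $\Sigma$ be the finite set of primes excluded
by Lemma \ref{lem:Generic} for $X'$ and $Z$. For $\ell\in\Sigma$, let $N_\ell$ be given
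by Lemma \ref{lem:Open} applied to $Z$.

The component of $y_\ell$ in $\Lambda_\ell$ is primitive. Since $s\geq2$, every
unimodular vector modulo an integer lifts to a primitive vector of $\Lambda$. Hence
there is $y\in Z$, with primitive component in $\Lambda$, such that
\[
y\equiv y_\ell\pmod{\ell^{N_\ell}Z_\ell}\qquad\text{for all }\ell\in\Sigma.
\]
The group $Y\oplus\Z y$ is saturated, so $y$ is an $\ell$-solution for every
$\ell\notin\Sigma$. For $\ell\in\Sigma$, choose a linear form $\nu:Z_\ell\to\Z_\ell$ that
vanishes on $Y_\ell$ and satisfies $\nu(y_\ell)=1$. The automorphism
$z\mapsto z+\nu(z)(y-y_\ell)$ of $Z_\ell$ fixes $Y_\ell$ and sends $y_\ell$ to $y$. By
Lemma \ref{lem:Open} it extends to an $\ell$-equivalence from $L$ to itself. Thus $y$ is
an $\ell$-solution for every $\ell$, and the claim follows.

Applying the claim alternately to $K$ and $L$, we construct an isomorphism
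$\varphi:K^\times\to L^\times$ that is an increasing union of admissible isomorphisms.
A relation among symbols involves finitely many elements, and since $\Kt$ is a
torsion group it can be checked one prime at a time. So $\varphi$ identifies the
relations in $\Kt(K)$ with those in $\Kt(L)$, and it induces an isomorphism of Milnor
K-rings.
\end{proof}

\begin{rem}
At each step of the proof there are infinitely many choices for $y$. Hence, if one
isomorphism exists, there are uncountably many. For example, since $\WK(\Q)=0$, the
graded ring $\KM(\Q)$ has uncountably many automorphisms.
\end{rem}

\section{Classification and examples}\label{sec:Proofs}

If $K$ satisfies \eqref{H}, the order of $\WK(K)$ is odd and prime to the
characteristic. Parts (i) and (ii) of Theorem \ref{thm:Facts} then give
\begin{equation}\label{eq:Divisible}
\WK(K)=\bigcap_{N\geq1}N\,\Kt(K),
\end{equation}
so the wild kernel can be read off the Milnor K-ring.

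\subsection{Function fields}

\begin{proof}[Proof of Theorem \ref{thm:FF}]
The conditions are necessary, by \eqref{eq:Divisible} and because the torsion subgroup
of $K^\times$ is the multiplicative group of the constant field. Assume that they
hold, with constant field $\F_q$. By Theorem \ref{thm:LocalGlobal} it is enough to
construct an $\ell$-equivalence for each $\ell$.

If $\ell\mid q$, any isomorphism between the free modules $E_K$ and $E_L$ is an
$\ell$-equivalence. If $\ell\nmid q(q-1)$, an isomorphism $W_K\to W_L$ is a partial
equivalence between the frames $(0,\emptyset)$, and Proposition \ref{prop:ExtendI}
applies.

Let $\ell\mid q-1$. A rational point of order $\ell$ on the Jacobian would be killed by
$1-q\phi$. So Theorem \ref{thm:Facts}(iv) and \eqref{H} show that the class numbers of
$K$ and $L$ are prime to $\ell$. By the Weil bounds, $K$ and $L$ have places $u$ and $u'$
of the same degree $d$ with $\ell\nmid d$. The sets $S=\{u\}$ and $S'=\{u'\}$ are large,
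and $E_S=\mu=E_{S'}$. The sets $\mathcal T_S$ and $\mathcal T_{S'}$ depend only on $q$.
Therefore an $\F_q$-isomorphism $K_u\cong\F_{q^d}(\!(t)\!)\cong L_{u'}$, together with the
identity of $\mu$, is a partial equivalence. We conclude by Proposition
\ref{prop:ExtendII}.
\end{proof}

\subsection{Number fields}
The only prime that needs further work is $\ell=2$.

\begin{prop}\label{prop:Two}
Let $K$ and $L$ be totally imaginary number fields of the same degree $d$, both with
odd class number and with $2$ inert. Assume that they satisfy \eqref{H}, or work in the
reduced setting. Then there is a $2$-equivalence from $K$ to $L$.
\end{prop}
\begin{proof}
Let $u$ and $u'$ be the places above $2$. We identify $K_u$ and $L_{u'}$ with the
unramified extension of $\Q_2$ of degree $d$. Then $\mu_u=\mu=\{\pm1\}$, and $u$ is
totally ramified in $K_\infty$. Hence $S=\{u\}$ is large, and so is $S'=\{u'\}$. We
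construct a partial equivalence from $S$ to $S'$.

The $\F_2$-vector space $P=P_u=P_{u'}$ has dimension $d+2$. Its pairing is
non-degenerate and satisfies $(x,x)=(x,-1)$. The space $E_S/2E_S$ has dimension
$d/2+1$. It injects into $P$, because a non-zero element of the kernel would give an
unramified quadratic extension of $K$. By reciprocity its image $\Lambda$ is totally
isotropic, hence Lagrangian, and it contains the plane $I$ spanned by $-1$ and $2$. The
same holds for the image $\Lambda'$ of $E_{S'}$.

Choose a non-degenerate subspace $U\supseteq I$ of dimension $4$. Then
$I^\perp=I\oplus U^\perp$, and the pairing on $U^\perp$ is alternating because $U^\perp$
is orthogonal to $-1$. Each of $\Lambda$ and $\Lambda'$ is the sum of $I$ and of a
Lagrangian subspace of $U^\perp$. The symplectic group acts transitively on Lagrangian
subspaces, so there is an isometry $\lambda$ of $P$ that fixes $U$ pointwise and maps
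$\Lambda$ to $\Lambda'$.

Let $E_0\subseteq E_S$ be the submodule generated by $-1$ and $2$. It is saturated,
since $2$ is a uniformiser at $u$. Lifting the images of a basis of a complement, we
obtain an isomorphism $\alpha:E_S\to E_{S'}$ that induces $\lambda$ and is the identity
on $E_0$.

It remains to compare $\mathcal T_S$ and $\mathcal T_{S'}$. The field
$\Omega_0=\Q(\mu_{2^\infty},2^{1/2^\infty})$ is a pro-$2$ extension of $\Q$, unramified at
the odd primes, so its quadratic subfields are $\Q(\sqrt{-1})$ and $\Q(\sqrt{\pm2})$.
None of them lies in $K$, and therefore $G_K$ surjects onto $\gal(\Omega_0\mid\Q)$. In
particular, the only square classes of $K$ that become trivial in $K\Omega_0$ are those
coming from $E_0$. By Nakayama's lemma we get
\[
\gal(\Omega_S\mid K\Omega_0)=\Hom(E_S/E_0,\Z_2(1)).
\]
Thus a pair $(c,\kappa)$ has the form $(\chi(\sigma),\kappa_\sigma|_{E_S})$ with
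$\sigma\in G_K$ if and only if $(c,\kappa|_{E_0})$ arises in the same way from an element
of $G_\Q$. The same description holds for $L$, so $\alpha$ carries $\mathcal T_S$ onto
$\mathcal T_{S'}$. We conclude by Proposition \ref{prop:ExtendII}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:NF}]
The conditions are necessary by \eqref{eq:Divisible} and by Theorem
\ref{thm:Facts}(iii), which recovers $[K:\Q]=2r_2$. Assume that they hold. By Theorem
\ref{thm:LocalGlobal} we only need an $\ell$-equivalence for each $\ell$.

Let $\ell$ be odd. No ramification index above $\ell$ is divisible by $\ell-1$, so $m=1$
and no place above $\ell$ is visible. None is divisible by $\ell$, so
$n_0(K)=n_0(L)=1$. An isomorphism $W_K\to W_L$ is then a partial equivalence between
the frames $(0,\emptyset)$, and Proposition \ref{prop:ExtendI} applies.

Let $\ell=2$ and let $u$ be the place above $2$. The map $r_u$ is an isomorphism and
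$W=0$, so \eqref{eq:Moore} shows that $\Kt(\OO_K[1/2])$ has odd order. By Theorem
\ref{thm:Facts}(iii), so does $\Pic(\OO_K[1/2])=\Pic(\OO_K)$. The same is true for $L$, and
Proposition \ref{prop:Two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Reduced}]
We work in the reduced setting of Remark \ref{rem:Reduced}. Let $K$ and $L$ be two of
the fields in the statement. In both of them $2$ is inert, and their class numbers are
odd by genus theory. Hence Proposition \ref{prop:Two} gives a $2$-equivalence. As
$p>3$, the ramification condition of Theorem \ref{thm:NF} holds, and the previous proof
gives an $\ell$-equivalence for every odd $\ell$. We conclude by the reduced form of
Theorem \ref{thm:LocalGlobal}.
\end{proof}

\subsection{Fields with the same Milnor K-ring}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
The prime $2$ is inert in $\Q(\sqrt{-11})$ and in $\Q(\sqrt{-19})$, and $3$ is
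unramified in both. The group $\Kt$ of the ring of integers, which contains the wild
kernel, is trivial for both fields. This was proved by Tate \cite[Appendix]{BT} for the
first one and by Ska{\l}ba \cite{Skalba} for the second. Theorem \ref{thm:NF} now gives
the first statement.

For the second statement let $q=p^k$. Consider the elliptic curves $C$ over $\F_q$
whose Frobenius endomorphism $\phi$ has trace $1$ and whose endomorphism ring is
$\Z[\phi]$. By \cite[Chapter 4]{Waterhouse}, the number of their isomorphism classes is
the class number $h(1-4q)$ of this order. These classes have distinct $j$-invariants,
since the only non-trivial twist of such a curve has trace $-1$.

By Theorem \ref{thm:Facts}(iv), the wild kernel of $\F_q(C)$ has order
\[
\deg(1-q\phi)=q^3-q+1\equiv1\pmod{q^2-1},
\]
so \eqref{H} holds. The wild kernel is cyclic, because $1-q\phi$ is not divisible by any
prime number in $\Z[\phi]$. By Theorem \ref{thm:FF}, the fields $\F_q(C)$ all have
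isomorphic Milnor K-rings.

If two of these fields are isomorphic, the corresponding $j$-invariants are conjugate
over $\F_p$. The fields therefore fall into at least $h(1-4q)/k$ isomorphism classes.
By Siegel's lower bound for class numbers, this quantity tends to infinity with $k$.
\end{proof}

\end{document}
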